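\documentclass[11pt,a4paper]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{cite,url}

\renewcommand{\Tilde}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf Hearing the shape of a convex open arc supporting a singular interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the inverse spectral problem for the operator $-\Delta-\beta\delta(x-\gamma)$ in $L^2(\RR^2)$. Let $\gamma$ be a convex arc, that is, the graph of a $C^\infty$ function with positive second derivative over a compact interval. We prove that the negative eigenvalues, known for large $\beta$, determine $\gamma$ up to congruence among all smooth arcs. For the $\delta'$ interaction a single operator suffices: at any fixed nonzero coupling, the relative heat trace determines $\gamma$ up to congruence among convex arcs. No analyticity, symmetry or genericity is assumed.
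\end{abstract}

\section{Introduction}

A leaky quantum wire is described by the self-adjoint operator $H_\beta$ in $L^2(\RR^2)$ generated by the form
\[
\iint_{\RR^2}|\nabla u|^2dx-\beta\int_\gamma|u|^2ds,\qquad u\in H^1(\RR^2),
\]
where $\gamma$ is a curve and $\beta>0$. The central question of the theory, reviewed in \cite{E08}, is how the geometry of $\gamma$ shows up in the spectrum. If $\gamma$ is a finite arc, then $H_\beta$ has finitely many negative eigenvalues $E_1(\beta)\le E_2(\beta)\le\dots$, and Exner and Pankrashkin \cite{EP} proved the following.

\begin{prop}\label{prop-ep}
Let $\gamma$ be a $C^4$ open arc with regular ends, of length $L$ and curvature $\kappa$. Let $\mu_j^D$ be the Dirichlet eigenvalues of $-d^2/ds^2-\kappa^2/4$ on $(0,L)$. Then for each $j$
\[
E_j(\beta)=-\frac{\beta^2}{4}+\mu_j^D+\cO\Big(\frac{\log\beta}{\beta}\Big),\qquad\beta\to+\infty.
\]
\end{prop}

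Thus the strong coupling spectrum feels the curvature. The numbers $\mu_j^D$ are, however, far from determining it. Every smooth potential has smooth Dirichlet isospectral deformations depending on arbitrarily many parameters \cite{PT}, so every smooth arc with $\kappa>0$ can be bent without changing any $\mu_j^D$. This leads to Kac's question \cite{Kac} for leaky wires: do the eigenvalues themselves determine the arc?

For plane domains the answer to Kac's question is negative in general \cite{GWW}. The positive results concern special classes, such as generic analytic domains with a symmetry \cite{Z09}, ellipses of small eccentricity \cite{HeZ}, or deformations of symmetric domains close to a disc \cite{DKW}. Analyticity and symmetry are also required in the result \cite{Z04} on exterior domains. For two boundary spectra, the Steklov and the Neumann--Poincar\'e ones, uniqueness was recently shown to fail even for analytic strictly convex curves \cite{HST,AC}. An arc can be recovered from scattered fields, see e.g.\ \cite{BOP}, but such data are not spectral invariants. We know of no uniqueness theorem of Kac's type which covers all the smooth convex curves, closed or open.

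The aim of this paper is to prove two such theorems for open arcs. The first concerns the eigenvalues $E_j(\beta)$. The second concerns the $\delta'$ interaction and uses only one operator. The endpoints, which are the main obstacle in \cite{EP}, are what makes our proof work. They cut the billiard trajectories into finite pieces, and each piece contributes a finite Jacobi matrix to the high-frequency asymptotics of the boundary integral operators. The eigenvalues of these matrices form clusters, and the curvature can be read from the positions and the widths of the clusters.

\section{Main results and first steps of the proof}\label{sec-main}

By a \emph{smooth arc} we mean the image $\gamma$ of an injective $C^\infty$ map $\Gamma:[0,L]\to\RR^2$ with $|\Gamma'|=1$. We denote by $n=(n_1,n_2)$ its unit normal and by $\kappa$ its signed curvature. The arc is called \emph{convex} if
\[
\kappa(s)\ne0\ \text{ for all }s\in[0,L]\qquad\text{and}\qquad\int_0^L|\kappa|\,ds<\pi .
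\]
Equivalently, it is congruent to the graph of a smooth function with positive second derivative. We then choose the orientation so that $\kappa>0$. Congruences include reflections, and the objects related to a second arc $\Tilde\gamma$ carry a tilde.

\begin{theorem}\label{thm1}
Let $\gamma$ be a convex arc and $\Tilde\gamma$ any smooth arc. Assume that for all sufficiently large $\beta$ the operators $H_\beta$ and $\Tilde H_\beta$ have the same negative eigenvalues, counting multiplicities. Then $\gamma$ and $\Tilde\gamma$ are congruent.
\end{theorem}

The $\delta'$ interaction is the self-adjoint operator $H'_\beta$, $\beta\in\RR$, generated by the form
\[
\iint_{\RR^2\setminus\gamma}|\nabla u|^2dx-\beta\int_\gamma\big|[u]\big|^2ds,\qquad u\in H^1(\RR^2\setminus\gamma),
\]
where $[u]$ is the jump of $u$ across $\gamma$. For $\beta<0$ it describes diffusion in the plane with a semi-permeable barrier. We will see that the relative heat trace
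\[
\Theta_\beta(t):=\Tr\big(e^{-tH'_\beta}-e^{t\Delta}\big),\qquad t>0,
\]
is well defined. It is the usual substitute for the list of eigenvalues when there is a continuous spectrum.

\begin{theorem}\label{thm2}
Let $\gamma$ and $\Tilde\gamma$ be convex arcs. If $\Theta_\beta=\Tilde\Theta_\beta$ for one real $\beta\neq0$, then $\gamma$ and $\Tilde\gamma$ are congruent.
\end{theorem}

Our method does not apply to loops or to a pair of non-convex arcs, and we do not know whether one coupling constant suffices for the $\delta$ interaction.

The two theorems are proved together. Throughout the paper we put
\[
(p,\eps)=(-1,1)\ \text{ for Theorem \ref{thm1}},\qquad (p,\eps)=(1,-2\beta)\ \text{ for Theorem \ref{thm2}}.
\]
Let $\omega>0$ and
\[
h:=1/\omega,\qquad D:=-ih\,d/ds,\qquad r(s,s'):=|\Gamma(s)-\Gamma(s')|.
\]
Denote by $T_{-1}$ the integral operator in $V_{-1}:=L^2(0,L)$ with the kernel $\frac\omega2H_0^{(1)}(\omega r)$, where $H^{(1)}_0=J_0+iY_0$ is the Hankel function. Furthermore, let
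\begin{equation}\label{eq-t1}
T_1:=n_1T_{-1}n_1+n_2T_{-1}n_2-DT_{-1}D,
\end{equation}
understood as a form on $V_1:=\{u\in H^{1/2}(\RR):\supp u\subset[0,L]\}$. Up to constant factors, these are the single layer and the hypersingular operators. For $z\in\CC$ and $\varphi\in(0,\pi)$ set
\[
A_p(z):=z\Re T_p+p\Im T_p,\qquad
a_\varphi[u]:=\big\langle A_p(\cot\varphi)u,u\big\rangle+\eps h\|u\|^2,\quad u\in V_p .
\]
Let $N(\varphi,h)$ be the number of negative eigenvalues of the form $a_\varphi$. The first step is to show that this number is essentially a spectral invariant.

\begin{prop}\label{prop-cont}
Under the assumptions of either theorem, $N(\varphi,h)$ and $\Tilde N(\varphi,h)$ are finite, and their difference does not depend on $\varphi$. In the case of Theorem \ref{thm1}, the operators $\Re T_{-1}$ and $\Re\Tilde T_{-1}$ also have the same nonzero eigenvalues for every $\omega$.
\end{prop}

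The last assertion allows one to recognize convexity.

\begin{prop}\label{prop-conv}
Let $\gamma$ be a convex arc and $\Tilde\gamma$ a smooth arc. If $\Re T_{-1}$ and $\Re\Tilde T_{-1}$ have the same nonzero eigenvalues for every $\omega$, then $\Tilde\gamma$ is convex.
\end{prop}

Now let $\gamma$ be convex. Extend it to a smooth closed convex curve $\Sigma$ of positive curvature, parametrized by the arc length. Let $B$ be the billiard map of $\Sigma$. It acts on the points $(s,\xi)\in\Sigma\times(-1,1)$, where $\xi$ is the cosine of the angle between the ray and the tangent, and it preserves the measure $ds\,d\xi$. We write $|\cdot|$ for this measure and put
\[
\sigma(s,\xi):=\sqrt{1-\xi^2},\qquad Z:=(0,L)\times(-1,1).
\]
For $q\ge2$ consider the open set
\[
Z_q:=\big\{\zeta:\ \zeta,B\zeta,\dots,B^{q-2}\zeta\in Z,\quad B^{-1}\zeta,\,B^{q-1}\zeta\notin\overline Z\big\}.
\]
It consists of the initial points of the trajectories which enter the arc, are reflected $q-1$ times and leave it. On $Z_q$ we define $\sigma_j:=\sigma\circ B^{j-1}$ and
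\begin{equation}\label{eq-x}
X_{q,m}:=\frac2q\sum_{j=1}^{q-1}\sigma_j^{-p}\sin^2\frac{\pi mj}{q},\qquad 0<m<q .
\end{equation}
Let $\mu_{q,m}$ be the image under $X_{q,m}$ of the measure $ds\,d\xi$ on $Z_q$. For coprime $m$ and $q$ put
\[
\nu_{m/q}:=\sum_{l\ge1}\mu_{lq,lm}.
\]
These finite measures describe the jumps of $N$ near the rational multiples of $\pi$.

\begin{prop}\label{prop-clust}
Let $\gamma$ be a convex arc and let $\alpha\in(0,1)$ be rational. There is a constant $C_\alpha$ such that for all but countably many $y\in\RR$
\[
\lim_{h\to0}2\pi h\,N(\pi\alpha+hy,h)=C_\alpha+\nu_\alpha\big(\{x:\eps x<y\}\big).
\]
\end{prop}

The last step is purely geometric.

\begin{prop}\label{prop-inv}
Let $p=\pm1$. Two convex arcs with $\nu_\alpha=\Tilde\nu_\alpha$ for all rational $\alpha\in(0,1)$ are congruent.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Both arcs are convex, either by assumption or by Propositions \ref{prop-cont} and \ref{prop-conv}. By Proposition \ref{prop-cont}, the increments $N(\pi\alpha+hy_2,h)-N(\pi\alpha+hy_1,h)$ are the same for the two arcs. As $\eps\ne0$, Proposition \ref{prop-clust} gives $\nu_\alpha=\Tilde\nu_\alpha$, and Proposition \ref{prop-inv} applies.
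\end{proof}

It remains to prove the four propositions. Let us indicate where this is done and which ideas are borrowed.

Proposition \ref{prop-cont} is proved in section \ref{sec-cont} by continuation to all the sheets of the logarithmic cover. The fact that the free Green function is affine in the sheet number is a known tool of even-dimensional scattering, see Christiansen and Hislop \cite{CH} and Christiansen \cite{Ch}. Proposition \ref{prop-conv} is proved in section \ref{sec-conv}, at the scale familiar from the restriction estimates for curved curves \cite{BGT}.

In section \ref{sec-tec} we express $T_p$ through a quantized billiard map. This description goes back to Bogomolny \cite{Bog} and was made rigorous in \cite{HaZ,Gal}; we need it to second order. Proposition \ref{prop-clust} is deduced in section \ref{sec-mm}. The measures $\nu_\alpha$ are analogs of Weinstein's band invariants \cite{W}, and the clustering may be contrasted with the equidistribution of phase shifts for convex obstacles \cite{GI}. Proposition \ref{prop-inv} is proved in sections \ref{sec-graz} and \ref{sec-rec}, with the help of the normal form of Marvizi and Melrose \cite{MM}.

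\section{Analytic continuation}\label{sec-cont}

In this section we prove Proposition \ref{prop-cont}. Let $Q_k$ be the operator in $L^2(0,L)$ with the kernel $K_0(kr)/(2\pi)$. It is a Hilbert--Schmidt valued entire function of $\log k$. We use the identities \cite[Section 9.6]{AS}
\[
K_0(xe^{-i\pi/2})=\frac{i\pi}2H_0^{(1)}(x),\qquad K_0(we^{i\pi j})=K_0(w)-i\pi jI_0(w).
\]
At the points $k_j:=\omega e^{i\pi(j-1/2)}$, $j\in\ZZ$, they give
\begin{equation}\label{eq-mon}
Q_{k_j}=\frac1{2\omega}A_{-1}\big(i(1-2j)\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-cont} for the $\delta$ interaction]
For $k>0$ the operator $Q_k$ is non-negative. The multiplicity of $-k^2$ as an eigenvalue of $H_\beta$ equals that of $1/\beta$ as an eigenvalue of $Q_k$, see \cite{BEKS}. Since $\|Q_k\|\to0$ as $k\to+\infty$, the operators $Q_k$ and $\Tilde Q_k$ have the same nonzero eigenvalues for large $k$. Hence $\Tr Q_k^l=\Tr\Tilde Q_k^l$ for all integers $l\ge2$, and this identity extends to all values of $\log k$.

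By \eqref{eq-mon}, the polynomials $\Tr A_{-1}(z)^l$ and $\Tr\Tilde A_{-1}(z)^l$ agree at infinitely many points, so they are equal. The traces of the powers $l\ge2$ determine the nonzero eigenvalues of a self-adjoint Hilbert--Schmidt operator. Taking $z=\cot\varphi$ we obtain $N=\Tilde N<\infty$. Comparing the leading coefficients we obtain the claim about $\Re T_{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cont} for the $\delta'$ interaction]
We recall some standard facts on layer potentials, see \cite{McL}. The jump maps $H^1(\RR^2\setminus\gamma)$ onto $V_1$, and its kernel is $H^1(\RR^2)$. For $k>0$, the minimum of $\|\nabla u\|^2+k^2\|u\|^2$ under the constraint $[u]=v$ is attained at the double layer potential $\cD_kv$. By Maue's formula the minimum equals
\begin{equation}\label{eq-maue}
\langle Q_kv',v'\rangle+k^2\langle Q_kn_1v,n_1v\rangle+k^2\langle Q_kn_2v,n_2v\rangle .
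\end{equation}
This form is equivalent to the squared norm of $V_1$. The associated operator $W_k$ in $L^2(0,L)$ therefore has a discrete spectrum, with the $j$th eigenvalue of order $j$. In particular, its resolvent is Hilbert--Schmidt.

Fix $k_*>0$ such that $-k_*^2$ lies below the spectra of $H'_\beta$ and $\Tilde H'_\beta$. The kernel of $Q_k-Q_{k_*}$ has the form $F_1(r^2)+F_2(r^2)\,r^2\log r$ with entire $F_1,F_2$. Integrating by parts in \eqref{eq-maue}, we see that the kernel of $W_k-W_{k_*}$ has only a logarithmic singularity. Thus $W_k-W_{k_*}$ extends to a Hilbert--Schmidt valued entire function of $\log k$, and
\[
d(k):=\det\Big(1+(W_k-W_{k_*})(W_{k_*}-\beta)^{-1}\Big)
\]
is entire in $\log k$.

Let $k\ge k_*$. The decomposition $H^1(\RR^2\setminus\gamma)=H^1(\RR^2)\oplus\cD_kV_1$ is orthogonal for the form of $H'_\beta+k^2$. Hence
\begin{equation}\label{eq-krein}
(H'_\beta+k^2)^{-1}-(-\Delta+k^2)^{-1}=\cD_k(W_k-\beta)^{-1}\cD_k^* .
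\end{equation}
The minimizing property gives $\cD_k^*\cD_k=dW_k/d(k^2)$. So the non-negative operator \eqref{eq-krein} is of trace class, and its trace is the derivative of $\log d(k)$ in $k^2$. By Krein's trace formula \cite[Chapter 8]{Y}, $\Theta_\beta$ is well defined and $-\Theta_\beta(t)/t$ is the Laplace transform of the spectral shift function. That function in turn determines the trace of \eqref{eq-krein}. As $d(k_*)=1$, we conclude that $d=\Tilde d$.

Fix $\omega$. By \eqref{eq-t1}, \eqref{eq-mon} and \eqref{eq-maue} we have $W_{k_j}=\frac\omega2A_1\big(i(2j-1)\big)$. Therefore the entire function
\[
F(z):=\det\Big(1+\big(\tfrac\omega2A_1(z)-W_{k_*}\big)(W_{k_*}-\beta)^{-1}\Big)
\]
coincides with $\Tilde F$ on $i(2\ZZ+1)$. It has the form $\det(1+S_0+zS_1)$ with trace class $S_0$ and $S_1$, so $|F(z)|\le e^{o(|z|)}$. By Jensen's formula, a nonzero function of such growth cannot vanish on an arithmetic progression. Thus $F=\Tilde F$.

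For real $z$ the operator $A_1(z)+\eps h=2h\big(\frac\omega2A_1(z)-\beta\big)$ is self-adjoint and bounded below, and its spectrum is discrete. Its derivative in $z$ is the bounded operator $\Re T_1$. Writing $J_0$ as an average of plane waves we obtain
\[
\langle\Re T_1v,v\rangle=\frac{\omega}{4\pi}\int_{|e|=1}\Big|\int_0^Le\cdot n(s)\,e^{-i\omega e\cdot\Gamma(s)}v(s)\,ds\Big|^2de .
\]
If this vanishes for some $v\in V_1$, then the outgoing double layer potential of $v$ has zero far field. By Rellich's lemma it vanishes on the connected set $\RR^2\setminus\gamma$, so $v=0$. Consequently, all the eigenvalue branches of $A_1(z)+\eps h$ have positive derivatives, and the order of a real zero of $F$ is the dimension of the corresponding kernel. For $\varphi_1<\varphi_2$ it follows that $N(\varphi_2,h)-N(\varphi_1,h)$ is the number of zeros of $F$ in $(\cot\varphi_2,\cot\varphi_1]$. This number is the same for both arcs.
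\end{proof}

\section{Recognizing convexity}\label{sec-conv}

Let $M_\omega:=2\omega^{-1/3}\Re T_{-1}$, the non-negative operator with the kernel $\omega^{2/3}J_0(\omega r)$.

\begin{lemma}\label{lem-flat}
If the curvature of a smooth arc has a zero in $[0,L]$, then $\|M_\omega\|\to\infty$ as $\omega\to+\infty$.
\end{lemma}
\begin{proof}
Put the origin at the point in question and the first axis along the tangent. Let $I$ be an adjacent parameter interval of length $\delta=c\,\omega^{-1/5}$. On $I$ we have $\Gamma_1=\cO(\delta)$ and $\Gamma_2=\cO(\delta^3)$. Substitute $u=\delta^{-1/2}1_Ie^{i\omega\Gamma_1}$ into
\[
\langle M_\omega u,u\rangle=\frac{\omega^{2/3}}{2\pi}\int_{-\pi}^{\pi}\Big|\int_0^Le^{-i\omega(\Gamma_1\cos\theta+\Gamma_2\sin\theta)}u\,ds\Big|^2d\theta .
\]
For $|\theta|\le\delta^2$ the total phase is $\cO(\omega\delta^5)=\cO(c^5)$. For small $c$ this gives $\|M_\omega\|\ge c'\omega^{2/3}\delta^3\to\infty$.
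\end{proof}

\begin{lemma}\label{lem-airy}
Let $\gamma$ be a smooth arc with $\kappa>0$, and put $b(\lambda):=2^{5/3}\pi\Ai(2^{1/3}\lambda)^2$. For all but countably many $x>0$, the number of eigenvalues of $M_\omega$ exceeding $x$ is
\begin{equation}\label{eq-airy}
\frac{\omega^{1/3}}\pi\Big|\big\{(s,\lambda)\in(0,L)\times\RR:\ \kappa(s)^{-1/3}b\big(\kappa(s)^{-2/3}\lambda\big)>x\big\}\Big|+o(\omega^{1/3}).
\end{equation}
If $\gamma$ is convex, then in addition $\|M_\omega\|=\cO(1)$.
\end{lemma}
\begin{proof}
Fix a small $\delta$ and a large $R$. Using a smooth partition of unity, we split the kernel into four parts according to the size of $\rho=|s-s'|$. We employ the asymptotics of $J_0$ at infinity and the expansion $r=\rho-\kappa(s)^2\rho^3/24+\cO(\rho^4)$.

(i) The part $\rho\lesssim\omega^{-1/3}/R$ has norm $\cO(R^{-1/2})$, by Schur's test and the bound $|J_0(t)|\le t^{-1/2}$.

(ii) The part $R\omega^{-1/3}\lesssim\rho\lesssim\delta$ is decomposed dyadically in $\rho$, and each dyadic piece is cut into squares of side $\rho$. Remove the factors $e^{\pm i\omega(s-s')}$ and rescale the squares to unit size. The phase becomes $\omega\rho^3$ times a function which is bounded in $C^\infty$ and whose mixed derivative is bounded away from zero. H\"ormander's $L^2$ estimate for oscillatory integral operators \cite[Chapter IX, \S1]{St} bounds the norm of the piece by
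\[
C\omega^{2/3}(\omega\rho)^{-1/2}\rho\,(\omega\rho^3)^{-1/2}=C\omega^{-1/3}/\rho .
\]
The sum of these bounds is $\cO(1/R)$.

(iii) In the part $\rho\gtrsim\delta$, the derivative $\partial_s\partial_{s'}r$ vanishes only if the chord is tangent to the arc at one of its ends. This never happens for a convex arc. In general it happens on a closed null set, because $\kappa>0$ and so each line meets the arc at finitely many points. Given $\eta>0$, a small neighborhood of this set contributes an operator whose squared Hilbert--Schmidt norm is at most $\eta\,\omega^{1/3}$. The rest has norm $\cO(\omega^{-1/3})$ by H\"ormander's estimate.

(iv) In the remaining part $\rho\asymp\omega^{-1/3}$. Up to an operator of norm $o(1)$, its kernel is
\[
2\Re\Big[e^{i\omega(s-s')}\omega^{1/3}k_s\big(\omega^{1/3}(s-s')\big)\Big],\qquad
k_s(v):=\frac{\chi_R(v)}{\sqrt{2\pi|v|}}\,e^{-i\kappa(s)^2v^3/24-i\frac\pi4\operatorname{sgn}v},
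\]
where $\chi_R\in C_c^\infty(\RR\setminus\{0\})$ is the even cut-off function. The two complex conjugate terms are modulations of pseudodifferential operators with the small parameter $\omega^{-1/3}$. They are uniformly bounded, and they are asymptotically orthogonal because they live at frequencies near $\omega$ and $-\omega$. Their symbols are $\widehat k_s(\pm\lambda)$, which are real and rapidly decreasing. By the Szeg\H o limit theorem, the eigenvalue count for this part has the form \eqref{eq-airy} with the set $\{\widehat k_s(\lambda)>x\}$. As $R\to\infty$,
\[
\widehat k_s(\lambda)\to\sqrt{\frac2\pi}\int_0^\infty\cos\Big(\frac{\kappa^2v^3}{24}+\lambda v+\frac\pi4\Big)\frac{dv}{\sqrt v}=\kappa^{-1/3}b(\kappa^{-2/3}\lambda),
\]
where we used the classical integral representation of $\Ai^2$. The convergence is uniform in $(s,\lambda)$ by van der Corput's lemma.

The norm bound follows by adding the four parts. Formula \eqref{eq-airy} follows from Weyl's inequalities for the eigenvalues of a sum, if we let first $\omega\to\infty$, then $\eta\to0$ and $R\to\infty$.
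\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-conv}]
We have $\|\Tilde M_\omega\|=\|M_\omega\|=\cO(1)$. By Lemma \ref{lem-flat} we may assume that $\Tilde\kappa>0$. The leading coefficients in \eqref{eq-airy} then agree for the two arcs for almost every $x$. Multiply them by $x^{l-1}$, $l\ge3$, and integrate over $x>0$. As $b(\lambda)=\cO(|\lambda|^{-1/2})$, we have $0<\int b^l<\infty$, and we obtain
\[
\int_0^L\kappa^{(2-l)/3}ds=\int_0^{\Tilde L}\Tilde\kappa^{(2-l)/3}ds,\qquad l=3,4,\dots
\]
On a compact subset of $(0,\infty)$ the function $t^{-3}$ is a uniform limit of polynomials without constant term. Taking $t=\kappa^{-1/3}$ we get $\int\Tilde\kappa\,ds=\int\kappa\,ds<\pi$.
\end{proof}

\section{Technical estimates}\label{sec-tec}

From now on $\gamma$ is convex. We define $T_p$ on the closed curve $\Sigma$ by the same formulas as before; the original forms are the restrictions to functions supported in $\gamma$. We use the semiclassical calculus as presented in \cite{Zw}.

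An $h$-dependent family of functions $u$ on $\Sigma$ is called \emph{localized} in a compact set $K\subset\Sigma\times(-1,1)$ if $u=a(s,D)u+\cO(h^\infty)\|u\|$ in all Sobolev norms whenever $a\in C_c^\infty$ equals one near $K$. On such functions the powers of $\sigma(D)=(1-D^2)^{1/2}$ are defined with the help of a cut-off in $\xi$. Put
\[
t_p(\xi):=\begin{cases}(1-\xi^2)^{p/2},&|\xi|<1,\\ ip\,(\xi^2-1)^{p/2},&|\xi|>1.\end{cases}
\]

\begin{lemma}\label{lem-micro}
{\rm(a)} Let $K\subset\Sigma\times(-1,1)$ be compact. There is a uniformly bounded Fourier integral operator $U$ associated with $B$ such that, for $u$ localized in $K$,
\begin{gather}
\sigma(D)^{-p/2}\,T_p\,\sigma(D)^{-p/2}u=u+Uu+\cO(h^2)\|u\|,\label{eq-tu}\\
U^*Uu=u+\cO(h^2)\|u\|\label{eq-uu}
\end{gather}
in $L^2(\Sigma)$. Up to $\cO(h^\infty)\|u\|$, the functions $T_pu$ and $T_p^*u$ are localized in a compact subset of $\Sigma\times(-1,1)$.

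{\rm(b)} Let $\eta>0$. If $u$ belongs to the spectral subspace $|D|\ge1+\eta$, then
\[
\langle T_pu,u\rangle=\langle t_p(D)u,u\rangle+\cO(h^2)\,\langle|D|^pu,u\rangle .
\]
\end{lemma}
\begin{proof}
In both parts the relevant frequencies $\xi$ stay at a positive distance from $\pm1$. Split the kernel of $T_{-1}$ into a near and a far part using a real even cut-off function $\psi(s-s')$ equal to one near zero. We take its support so small that on it $|\partial_sr|$ and $|\partial_{s'}r|$ differ from $1$ by less than half of that distance. By \eqref{eq-t1} this splits $T_1$ as well.

\emph{The near part.} Write $r(s,s-d)=|d|\rho(s,d)$, where $\rho$ is smooth and $\rho=1+\cO(d^2)$. The near part of $T_{-1}$ multiplies $e^{i\xi s/h}$ by
\[
\tau(s,\xi,h)=\frac12\int_\RR H_0^{(1)}\big(|v|\rho(s,hv)\big)\psi(hv)e^{-i\xi v}dv .
\]
For $|v|\lesssim1$ the integrand has only a logarithmic singularity, and this region gives a symbol of order $-1$ in $\xi$. For $|v|\gtrsim1$ the phase $|v|\rho(s,hv)-\xi v$ is uniformly non-stationary. Integration by parts gains arbitrary powers of $|v|^{-1}$ and $(1+|\xi|)^{-1}$, while each differentiation in $s$, $\xi$ or $h$ costs a fixed power of $|v|$. Thus, for the relevant $\xi$, $\tau$ is a symbol of order $-1$ depending smoothly on $h\in[0,1]$.

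At $h=0$ it is the Fourier transform of $\frac12H_0^{(1)}(|v|)$, which is $t_{-1}(\xi)$. Its derivative in $h$ vanishes at $h=0$, because $\partial_d\rho(s,0)=0$. So the near part of $T_{-1}$ is $t_{-1}(D)$ plus $h^2$ times an operator of order $-1$. Insert this into \eqref{eq-t1}. The term of order $h$ in the composition formula contains the factor $n\cdot n'=0$, and $(1-\xi^2)t_{-1}=t_1$. So the near part of $T_1$ is $t_1(D)$ plus $h^2$ times an operator of order $1$.

\emph{The far part.} By the asymptotic expansion of the Hankel function, the far part of $T_{-1}$ has the kernel
\begin{equation}\label{eq-fio}
(2\pi h)^{-1/2}e^{-i\pi/4}e^{ir/h}\big(a_0+iha_1+\cO(h^2)\big),\qquad a_0,a_1\text{ real},
\end{equation}
with $a_0=(1-\psi)r^{-1/2}$. As $|\partial_sr|\le1$ and $|\partial_{s'}r|\le1$, it is smoothing and $\cO(h^\infty)$ at the frequencies $|\xi|\ge1+\eta/2$. This proves (b).

The phase $r$ generates the billiard map: we have $B(s',\xi')=(s,\xi)$ for $\xi'=-\partial_{s'}r$ and $\xi=\partial_sr$. If $\sigma'$ and $\sigma$ are the sines of the angles at the two ends of the chord, then
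\[
|\partial_s\partial_{s'}r|=\frac{\sigma\sigma'}{r},\qquad n(s)\cdot n(s')-\xi\xi'=-\sigma\sigma' .
\]
The structure \eqref{eq-fio} is preserved under multiplication by real functions and under composition with real functions of $D$, since the corresponding expansions are in powers of $ih$ with real coefficients. Let $U$ be the far part of $\sigma(D)^{-p/2}T_p\sigma(D)^{-p/2}$. For both values of $p$ it has the form \eqref{eq-fio}, with $a_0^2=|\partial_s\partial_{s'}r|$ on the chords issued from a neighborhood of $K$. This gives \eqref{eq-tu} and the localization of $T_pu$. The same holds for $T_p^*$, which is the complex conjugate of $T_p$.

Finally, the kernel of $U^*U$ is an integral over $s''$ with the phase $r(s'',s')-r(s'',s)$. Write this phase as $(s-s')\xi$ and take $\xi$ as the new variable. This represents $U^*U$ as a pseudodifferential operator with an amplitude $c_0+ihc_1+\cO(h^2)$, where $c_0(s,s',\xi)$ is symmetric and $c_1(s,s',\xi)$ is antisymmetric in $(s,s')$. Its Weyl symbol is therefore $c_0(s,s,\xi)+\cO(h^2)$. Near $K$ we have $c_0(s,s,\xi)=a_0^2/|\partial_s\partial_{s'}r|=1$, which proves \eqref{eq-uu}.
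\end{proof}

We also need an elementary property of the trajectories.

\begin{lemma}\label{lem-sum}
There is a $C_0>0$ such that $\sum_j\sigma_j\le C_0$ for any sequence of consecutive reflections on $\gamma$. The sets $B^jZ_q$, $q\ge2$, $0\le j\le q-2$, form a partition of $Z$ up to a null set. In particular, $\sum_q(q-1)|Z_q|=2L$.
\end{lemma}
\begin{proof}
As $\int\kappa\,ds<\pi$, there is a unit vector $e$ with $n\cdot e\ge c>0$ on $\gamma$, where $n$ is the inner normal. A reflection adds $2\sigma_jn$ to the unit velocity, which gives the first claim with $C_0=1/c$. If a half-trajectory stays in $Z$, then $\sigma_j\to0$ along it, so its initial point is not recurrent. Such points form a null set by the Poincar\'e recurrence theorem. The trajectories hitting an endpoint also form a null set.
\end{proof}

\section{Using the max-min principle}\label{sec-mm}

\begin{proof}[Proof of Proposition \ref{prop-clust}]
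Let $y/\eps$ not be an atom of $\nu_\alpha$, and put $\varphi=\pi\alpha+hy$. Note that
\begin{equation}\label{eq-form}
\sin\varphi\;a_\varphi[u]=\Re\big(e^{-ip\varphi}\langle T_pu,u\rangle\big)+\eps h\sin\varphi\,\|u\|^2 .
\end{equation}

\emph{Step 1: the model matrices.} For $\zeta\in Z_q$ let $\mathcal J(\zeta)$ be the Jacobi matrix of size $q-1$ with the off-diagonal entries $1/2$ and the diagonal entries
\[
\cos\varphi+\eps h\sin\varphi\;\sigma_j(\zeta)^{-p},\qquad j=1,\dots,q-1 .
\]
At $h=0$ it has the simple eigenvalues $\cos\pi\alpha-\cos(\pi m/q)$, $0<m<q$, with the normalized eigenvectors $\big((-1)^j\sqrt{2/q}\,\sin(\pi mj/q)\big)_j$. For small $h$ the $m$th eigenvalue is thus negative if $m/q<\alpha$ and positive if $m/q>\alpha$. If $m/q=\alpha$, first order perturbation theory shows that it equals
\[
h\sin(\pi\alpha)\,\big(\eps X_{q,m}(\zeta)-y\big)+\cO(h^2).
\]
Remove from $Z_q$ the relatively closed null set on which this leading term vanishes. On the rest, the number $\iota(\zeta)$ of negative eigenvalues for small $h$ is locally constant, and
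\[
\mathcal N:=\sum_q\int_{Z_q}\iota\,ds\,d\xi=C_\alpha+\nu_\alpha\big(\{x:\eps x<y\}\big),\qquad C_\alpha:=\sum_{(q,m):\,m/q<\alpha}|Z_q| .
\]
We have to show that $2\pi hN(\varphi,h)\to\mathcal N$.

Fix a small $\eta>0$. By Lemma \ref{lem-sum} we can choose finitely many disjoint closed rectangles $R$, each inside one of the sets $Z_q$ just reduced, such that $\sum_R(q-1)|R|>2L-\eta$. On their union all the eigenvalues of $\mathcal J$ have modulus at least $ch$ for small $h$, with some $c>0$. After subdividing and slightly shrinking the rectangles, we may assume that each $\sigma_j^{-p}$ oscillates by at most $\eta'$ on each of them. Here $\eta'$ can be taken as small as we wish compared with $c$. Pick a point $\zeta_R\in R$.

\emph{Step 2: test functions.} For $R=I\times J$ choose slightly smaller intervals $I'$, $J'$ and a function $\chi\in C_c^\infty(I)$ equal to one on $I'$. Let $E_R$ be the span of the functions $\chi(s)e^{i\xi s/h}$ with $\xi\in J'\cap(2\pi h/|I'|)\ZZ$. These are orthogonal on $I'$. Hence the elements of $E_R$ are uniformly localized in $R$, and $2\pi h\dim E_R\to|I'||J'|$.

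Apply Lemma \ref{lem-micro}(a) to the union $K$ of all the sets $B^jR$, $0\le j\le q-2$. To a collection $w$ of vectors $w^R=(w^R_1,\dots,w^R_{q-1})\in E_R\otimes\CC^{q-1}$ we assign
\[
v=\sum_R\sum_{j=1}^{q-1}(e^{-ip\varphi}U)^{j-1}w^R_j,\qquad u=\chi_0\,\sigma(D)^{-p/2}v\in V_p,
\]
where $\chi_0\in C_c^\infty(0,L)$ equals one near the projection of $K$. The summands of $v$ are localized in the disjoint compact sets $B^{j-1}R$, so $\|u\|\asymp\|w\|$. The operator $U$ moves each summand to the next set with the same $R$, and it moves the last one outside $\overline Z$. Therefore \eqref{eq-tu} and \eqref{eq-uu} give
\begin{align*}
\Re\big(e^{-ip\varphi}\langle T_pu,u\rangle\big)&=\sum_R\Big(\cos\varphi\sum_{j=1}^{q-1}\|w_j^R\|^2+\Re\sum_{j=1}^{q-2}\langle w^R_j,w^R_{j+1}\rangle\Big)+\cO(h^2)\|w\|^2,\\
\|u\|^2&=\sum_R\sum_{j=1}^{q-1}\sigma_j(\zeta_R)^{-p}\|w_j^R\|^2+\theta\|w\|^2,
\end{align*}
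with $|\theta|\le2\eta'$ for small $h$. By \eqref{eq-form} and the choice of $\eta'$, for small $h$ we have
\[
\Big|\sin\varphi\;a_\varphi[u]-\sum_R\big\langle(1\otimes\mathcal J(\zeta_R))w^R,w^R\big\rangle\Big|\le\frac{ch}2\|w\|^2 .
\]
The positive and negative spectral subspaces of the matrices $\mathcal J(\zeta_R)$ thus yield subspaces $E_\pm\subset V_p$ on which $\pm a_\varphi[u]\ge c'h\|u\|^2$ with some $c'>0$. If $I'$ and $J'$ are close enough to $I$ and $J$, then for small $h$
\begin{equation}\label{eq-dim}
2\pi h\dim E_-\ge\mathcal N-2\eta,\qquad 2\pi h\dim E_+\ge2L-\mathcal N-2\eta .
\end{equation}
In particular, $2\pi hN(\varphi,h)\ge\mathcal N-2\eta$.

\emph{Step 3: the upper bound.} Let $E_\infty$ consist of the $u\in V_p$ which are orthogonal on $(0,L)$ to all the functions $e^{i\xi s/h}$ with
\[
\xi\in\frac{2\pi h}{L+2\eta}\ZZ,\qquad|\xi|\le1+2\eta .
\]
Its codimension is at most $(2L+C\eta)/(2\pi h)$, where $C$ depends only on $L$. Take $\chi_1\in C_c^\infty(-\eta,L+\eta)$ equal to one on $[0,L]$. For $|\xi'|\le1+\eta$, the Fourier series of $\chi_1e^{i\xi's/h}$ on $(-\eta,L+\eta)$ involves only the above exponentials, up to $\cO(h^\infty)$. Hence the component of $u\in E_\infty$ in the spectral subspace $|D|\le1+\eta$ of $L^2(\Sigma)$ is $\cO(h^\infty)\|u\|$. Let $u_1$ be the remaining component. By Lemma \ref{lem-micro}(b),
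\[
a_\varphi[u]\ge\tfrac12\big\langle(D^2-1)^{p/2}u_1,u_1\big\rangle+\big(\eps h-\cO(h^\infty)\big)\|u\|^2\ge\frac h2\|u\|^2 .
\]
In the last step we used $\eps=1$ if $p=-1$, and the bound $D^2-1\ge2\eta$ on $u_1$ if $p=1$.

By the last assertion of Lemma \ref{lem-micro}(a), the cross terms of $a_\varphi$ between $E_+$ and $E_\infty$ are $\cO(h^\infty)$. The same is true for the scalar product. So the sum $E_++E_\infty$ is direct, and $a_\varphi$ is positive on it. By the max-min principle and \eqref{eq-dim},
\[
2\pi hN(\varphi,h)\le2L+C\eta-2\pi h\dim E_+\le\mathcal N+(C+2)\eta .
\]
As $\eta$ was arbitrary, the proof is complete.
\end{proof}

\section{Grazing trajectories}\label{sec-graz}

We now study $\mu_{q,m}$ for large $q$. By Lemma \ref{lem-sum}, a trajectory issued from $Z_q$ has a reflection with $\sigma_j\le C_0/(q-1)$. Thus it comes close to $\xi=1$ or to $\xi=-1$. Time reversal exchanges the two cases and preserves both the measure and $X_{q,m}$, so it is enough to study the first one.

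We use the interpolating Hamiltonian of Marvizi and Melrose \cite[Section 3]{MM}. Their result states that there is a smooth defining function $\mathcal I$ of the boundary $\xi=1$ such that $B$ coincides, to infinite order at this boundary, with the Hamiltonian flow of $\mathcal I$ at the time $-\mathcal I^{1/2}$. Let $x$ be the angle variable of this flow and $y$ its increment in one step. Then $y^2$ is a smooth function of $\mathcal I$ with a simple zero at $\mathcal I=0$. We subtract a smooth function of $y^2$ from $x$, and divide $x$ and $y$ by another one, so that $\gamma$ becomes $\{0\le x\le1\}$. For $x$ near $[0,1]$ and small $y>0$ we obtain coordinates in which
\begin{equation}\label{eq-nf}
\begin{gathered}
B(x,y)=(x+y,y)+\cO(y^\infty),\\
s=s(x,y^2),\qquad\sigma=y\,f(x,y^2),\qquad ds\,d\xi=y\,w(y^2)\,dx\,dy,
\end{gathered}
\end{equation}
with smooth functions $s$, $f>0$ and $w>0$.

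Write $f(x):=f(x,0)$ and $w_0:=w(0)$. The formula for the measure gives $f^2\,\partial_xs=w_0$ at $y=0$. One step of the billiard advances $s$ by $2\sigma/\kappa+\cO(\sigma^2)$, which gives $\partial_xs=2f/\kappa$. Therefore
\begin{equation}\label{eq-geom}
ds=w_0f(x)^{-2}dx,\qquad\kappa=2f(x)^3/w_0 .
\end{equation}
In other words, $x$ is the Lazutkin parameter of the arc, and $w_0$ and $f$ determine the arc up to congruence.

Put $g:=f^{-p}$ and $Y_{q,m}:=q^{-p}X_{q,m}$. For small $a,b$ define
\begin{equation}\label{eq-psi}
\Psi_m(a,b):=\frac{2}{(1+a+b)^{1+p}}\int_{-a}^{1+b}g(x)\sin^2\frac{\pi m(x+a)}{1+a+b}\,dx,
\end{equation}
and let
\[
P_m(\tau):=(\partial_a\Psi_m+\partial_b\Psi_m)(\tau,\tau),\qquad R_m(\tau):=(\partial_a\Psi_m-\partial_b\Psi_m)(\tau,\tau).
\]

\begin{lemma}\label{lem-cell}
{\rm(a)} There are $c_1,c_2>0$ such that $c_1\le Y_{q,m}\le c_2$ for all large $q$ and all $m$.

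{\rm(b)} For fixed $m$ and $G\in C_c^\infty(0,\infty)$, the integral
\[
I_m(G;q):=\int_{Z_q}G(Y_{q,m})\,ds\,d\xi
\]
has a complete asymptotic expansion in powers of $1/q$. Moreover, $|Z_q|\sim2w_0q^{-4}$.

{\rm(c)} Let $m$ be fixed and $\eta:=1/(q-1)$. With respect to the normalized measure on $Z_q$, the mean and the variance of $Y_{q,m}$ are, respectively,
\begin{gather}
\Psi_m(0,0)+\cO(\eta),\label{eq-mean}\\
\frac{\eta^2}{24}\Big((1+\eta)^2P_m(\eta/2)^2+R_m(\eta/2)^2\Big)+\cO(\eta^4).\label{eq-var}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq-nf}, a trajectory through a point with small $y$ leaves the arc in both directions after $\cO(1/y)$ steps, and during this time $y$ changes by $\cO(y^\infty)$. Hence for large $q$ we have $y\asymp1/q$ and $\sigma_j\asymp1/q$ for all $j$. The weights in \eqref{eq-x} sum to one, and (a) follows.

Parametrize the initial point $(x_1,y)$ by
\[
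x_1=(1-u)y,\qquad y=\frac1{q-u-v}.
\]
Then $ds\,d\xi=y^4w(y^2)\,du\,dv$. The points of the trajectory are $x_j=(j-u)y+\cO(q^{-\infty})$, $0\le j\le q$. Up to this error, $x_0=-a$ and $x_q=1+b$, where
\[
a:=uy,\qquad b:=vy,\qquad qy=1+a+b .
\]
The conditions $x_0<0<x_1$ and $x_{q-1}<1<x_q$ show that the half of $Z_q$ under consideration is the square $0<u,v<1$, up to an $\cO(q^{-\infty})$ neighborhood of its boundary. Furthermore,
\[
Y_{q,m}=\frac{2y}{(1+a+b)^{1+p}}\sum_{j=1}^{q-1}f(jy-a,y^2)^{-p}\sin^2\frac{\pi mj}q+\cO(q^{-\infty}).
\]
This is a trapezoidal sum over $[-a,1+b]$. By the Euler--Maclaurin formula,
\begin{equation}\label{eq-em}
Y_{q,m}\sim\Psi_m(a,b)+y^2\Psi_{m,1}(a,b)+y^4\Psi_{m,2}(a,b)+\dots
\end{equation}
with smooth coefficients. Expanding in $1/q$ and integrating over the square we obtain (b) and \eqref{eq-mean}.

To compute the variance put $u=\frac12+u'$ and $v=\frac12+v'$. Then $y=\eta+\eta^2(u'+v')+\cO(\eta^3)$, so
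\[
a=\tfrac\eta2+\eta u'+\eta^2\big(\tfrac12+u'\big)(u'+v')+\cO(\eta^3),
\]
and similarly for $b$. The normalized density is $1+4\eta(u'+v')+\cO(\eta^2)$. All the terms of \eqref{eq-em} after the first are constant on the square up to $\cO(\eta^3)$. Taylor's formula at $(\eta/2,\eta/2)$ now gives
\[
Y_{q,m}=\mathrm{const}+\eta\,\ell_1(u',v')+\eta^2\ell_2(u',v')+\cO(\eta^3).
\]
Here $\ell_2$ is a quadratic form with bounded coefficients, and
\[
\ell_1=\tfrac12(1+\eta)P_m(\eta/2)\,(u'+v')+\tfrac12R_m(\eta/2)\,(u'-v').
\]
Odd functions of $(u',v')$ integrate to zero over the square. Hence $Y_{q,m}-\mathrm{const}$ has the mean $\cO(\eta^2)$ and the second moment $\eta^2\iint\ell_1^2\,du'dv'+\cO(\eta^4)$. This gives \eqref{eq-var}.
\end{proof}

The measure $\nu_{m/q}$ mixes $\mu_{q,m}$ with the measures $\mu_{lq,lm}$, $l\ge2$. The next lemma separates them.

\begin{lemma}\label{lem-sep}
Under the assumptions of Proposition \ref{prop-inv}, for all $m$ and $G$ one has
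\[
I_m(G;q)-\Tilde I_m(G;q)=\cO(q^{-\infty}).
\]
\end{lemma}
\begin{proof}
Let $\Lambda_m(G;q)$ be the asymptotic expansion of this difference, viewed as a formal series in $1/q$. Put $G_l(t):=G(l^pt)$. For a prime $q>m$, integrate the function $x\mapsto G(q^{-p}x)$ against $\nu_{m/q}=\Tilde\nu_{m/q}$. This gives
\[
\sum_{l\ge1}\Big(I_{lm}(G_l;lq)-\Tilde I_{lm}(G_l;lq)\Big)=0 .
\]
Take $c_1$ and $c_2$ in Lemma \ref{lem-cell}(a) common to both arcs. There is an $l_0$ such that $G_l=0$ on $[c_1,c_2]$ for all $l>l_0$. For large $q$ the terms with $l>l_0$ therefore vanish. Letting $q\to\infty$ along the primes, we obtain the identity of formal series
\[
\Lambda_m(G;q)=-\sum_{l\ge2}\Lambda_{lm}(G_l;lq),
\]
valid for all $m$ and $G$. After $k$ iterations, $\Lambda_m(G;q)$ is expressed through the series $\Lambda_{lm}(G_l;lq)$ with $l\ge2^k$. These are zero once $2^k>l_0$.
\end{proof}

\section{Recovering the curvature}\label{sec-rec}

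The means \eqref{eq-mean} will give the part of $g$ which is even with respect to $x=1/2$. The leading terms of the variances give each Fourier coefficient of the odd part only up to its own sign. The decisive point is that the next terms of \eqref{eq-var} tie all these signs together.

\begin{proof}[Proof of Proposition \ref{prop-inv}]
Apply Lemma \ref{lem-sep} to functions $G(t)$ equal to $1$, $t$ and $t^2$ on $[c_1,c_2]$. By Lemma \ref{lem-cell} we get $w_0=\Tilde w_0$, and for every $m$ the expansions \eqref{eq-mean} and \eqref{eq-var} are the same for the two arcs.

We have
\[
\Psi_m(0,0)=\int_0^1g(x)\,(1-\cos2\pi mx)\,dx .
\]
Letting $m\to\infty$ we recover $\int_0^1g\,dx$, and then all the cosine coefficients. Hence
\begin{equation}\label{eq-even}
g(x)+g(1-x)=\Tilde g(x)+\Tilde g(1-x),\qquad x\in[0,1].
\end{equation}

Next, with $k=2\pi m/(1+a+b)$, the weight in \eqref{eq-psi} can be written as
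\[
2\sin^2\frac{\pi m(x+a)}{1+a+b}=1-(-1)^m\cos k\Big(x-\frac12-\frac{b-a}2\Big).
\]
It vanishes to second order at $x=-a$ and at $x=1+b$. So the Taylor polynomial of $\Psi_m$ of degree two at the origin does not change if we integrate over $(0,1)$ instead of $(-a,1+b)$. For $a=b$ the weight is even with respect to $x=1/2$. Thus \eqref{eq-even} implies
\[
P_m(0)=\Tilde P_m(0),\qquad P_m'(0)=\Tilde P_m'(0).
\]
Comparing the variances \eqref{eq-var}, we now obtain
\begin{equation}\label{eq-rr}
R_m(\tau)^2=\Tilde R_m(\tau)^2+\cO(\tau^2),\qquad\tau\to0 .
\end{equation}

Introduce the odd entire function
\[
S(k):=\int_0^1g(x)\sin k\big(x-\tfrac12\big)\,dx .
\]
The derivative $\partial_a-\partial_b$ does not act on $a+b$, hence
\[
R_m(\tau)=\frac{(-1)^m\,k\,S(k)}{(1+2\tau)^{1+p}}+\cO(\tau^2),\qquad k=\frac{2\pi m}{1+2\tau}.
\]
Since $dk/d\tau\ne0$, relation \eqref{eq-rr} means that $S^2-\Tilde S^2$ has a zero of order at least two at $k=2\pi m$ for every $m\ge1$. As $S$ and $\Tilde S$ are odd, the same holds for all $m\in\ZZ$. Therefore
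\[
\Phi(k):=\frac{S(k)^2-\Tilde S(k)^2}{\sin^2(k/2)}
\]
is an entire function. An integration by parts gives $|S(k)|+|\Tilde S(k)|\le C|k|^{-1}e^{|\Im k|/2}$. On the circles $|k|=(2j+1)\pi$, $j\in\NN$, we have $|\sin(k/2)|\ge c\,e^{|\Im k|/2}$. So $\Phi=\cO(j^{-2})$ on these circles, and $\Phi=0$ by the maximum principle.

Thus $(S-\Tilde S)(S+\Tilde S)=0$. Both factors are entire, so one of them vanishes identically. This means that the odd parts of $g$ and $\Tilde g$ are either equal or opposite. Together with \eqref{eq-even} this gives either $\Tilde f(x)=f(x)$ for all $x\in[0,1]$, or $\Tilde f(x)=f(1-x)$ for all $x\in[0,1]$.

By \eqref{eq-geom}, we conclude that $\Tilde L=L$ and that $\Tilde\kappa(s)\equiv\kappa(s)$ or $\Tilde\kappa(s)\equiv\kappa(L-s)$. In both cases the arcs are congruent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz, I. A. Stegun (eds.): Handbook of mathematical functions. National Bureau of Standards, 1972.

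\bibitem{AC} H. Ammari, M. J. Colbrook: \emph{On the planar Neumann--Poincar\'e inverse spectral problem.} arXiv:2610.29661.

\bibitem{BOP} E. Bl{\aa}sten, P. Ola, L. P\"aiv\"arinta: \emph{Inverse problems for screens.} arXiv:2409.02591.

\bibitem{Bog} E. B. Bogomolny: \emph{Semiclassical quantization of multidimensional systems.} Nonlinearity {\bf 5} (1992), 805--866.

\bibitem{BEKS} J. F. Brasche, P. Exner, Yu. A. Kuperin, P. \v Seba: \emph{Schr\"odinger operators with singular interactions.} J. Math. Anal. Appl. {\bf 184} (1994), 112--139.

\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov: \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds.} Duke Math. J. {\bf 138} (2007), 445--486.

\bibitem{Ch} T. J. Christiansen: \emph{Lower bounds for resonance counting functions for obstacle scattering in even dimensions.} arXiv:1409.7608.

\bibitem{CH} T. J. Christiansen, P. D. Hislop: \emph{Some remarks on resonances in even-dimensional Euclidean scattering.} arXiv:1307.5822.

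\bibitem{DKW} J. De Simoi, V. Kaloshin, Q. Wei: \emph{Dynamical spectral rigidity among $\ZZ_2$-symmetric strictly convex domains close to a circle.} Ann. of Math. {\bf 186} (2017), 277--314.

\bibitem{E08} P. Exner: \emph{Leaky quantum graphs: a review.} Proc. Sympos. Pure Math. {\bf 77} (2008), 523--564.

\bibitem{EP} P. Exner, K. Pankrashkin: \emph{Strong coupling asymptotics for a singular Schr\"odinger operator with an interaction supported by an open arc.} Comm. Partial Differential Equations {\bf 39} (2014), 193--212.

\bibitem{Gal} J. Galkowski: \emph{Distribution of resonances in scattering by thin barriers.} arXiv:1404.3709.

\bibitem{GI} J. Gell-Redman, M. Ingremeau: \emph{Equidistribution of phase shifts in obstacle scattering.} arXiv:1704.00966.

\bibitem{GWW} C. Gordon, D. Webb, S. Wolpert: \emph{Isospectral plane domains and surfaces via Riemannian orbifolds.} Invent. Math. {\bf 110} (1992), 1--22.

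\bibitem{HaZ} A. Hassell, S. Zelditch: \emph{Quantum ergodicity of boundary values of eigenfunctions.} Comm. Math. Phys. {\bf 248} (2004), 119--168.

\bibitem{HeZ} H. Hezari, S. Zelditch: \emph{One can hear the shape of ellipses of small eccentricity.} Ann. of Math. {\bf 196} (2022), 1083--1134.

\bibitem{HST} T. Hu, J. Shi, Q. Tang: \emph{Strictly convex Steklov-isospectral plane domains.} arXiv:2608.10557.

\bibitem{Kac} M. Kac: \emph{Can one hear the shape of a drum?} Amer. Math. Monthly {\bf 73}:4 (1966), 1--23.

\bibitem{MM} S. Marvizi, R. Melrose: \emph{Spectral invariants of convex planar regions.} J. Differential Geom. {\bf 17} (1982), 475--502.

\bibitem{McL} W. McLean: Strongly elliptic systems and boundary integral equations. Cambridge University Press, 2000.

\bibitem{PT} J. P\"oschel, E. Trubowitz: Inverse spectral theory. Academic Press, 1987.

\bibitem{St} E. M. Stein: Harmonic analysis. Princeton University Press, 1993.

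\bibitem{W} A. Weinstein: \emph{Asymptotics of eigenvalue clusters for the Laplacian plus a potential.} Duke Math. J. {\bf 44} (1977), 883--892.

\bibitem{Y} D. R. Yafaev: Mathematical scattering theory. General theory. Amer. Math. Soc., 1992.

\bibitem{Z04} S. Zelditch: \emph{The inverse resonance problem for $\ZZ_2$-symmetric analytic obstacles in the plane.} arXiv:math/0202075.

\bibitem{Z09} S. Zelditch: \emph{Inverse spectral problem for analytic domains, II: $\ZZ_2$-symmetric domains.} Ann. of Math. {\bf 170} (2009), 205--269.

\bibitem{Zw} M. Zworski: Semiclassical analysis. Amer. Math. Soc., 2012.

\end{thebibliography}
\end{document}
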